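\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{CSPs of Stable $\omega$-Categorical Structures Are in NP or NP-Hard}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Stable $\omega$-Categorical CSPs Are in NP or NP-Hard}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\struct}[1]{\mathfrak{#1}}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
We prove that the CSP of every stable $\omega$-categorical structure with a finite relational signature is in NP or NP-hard. The reason is structural: such a structure pp-constructs $\struct K_3$ or is homomorphically equivalent to an $\omega$-stable structure. Thus Lachlan's conjecture, which Hrushovski refuted, is true for model-complete cores that do not pp-construct $\struct K_3$. The main step needs no stability: every $\omega$-categorical model-complete core that interprets a pseudoplane pp-constructs $\struct K_3$. It follows that only countably many of the continuum many stable $\omega$-categorical CSPs fail to be NP-hard, and that every such CSP in coNP is also in NP. Bodirsky, Bradley-Williams, Hrushovski, and Spiess asked for a first-order reduct of one of their Hrushovski graphs with an NP-intermediate CSP. We show that any such reduct would refute the Bodirsky--Pinsker conjecture.
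\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\struct B$ be a structure with a finite relational signature, called the \emph{template}. The constraint satisfaction problem $\CSP(\struct B)$ is to decide whether a given finite structure maps homomorphically to $\struct B$. Over a finite template this problem is in P or NP-complete~\cite{Bulatov,Zhuk}. Over infinite templates the usual substitute for finiteness is $\omega$-categoricity, because the complexity is then still governed by polymorphisms~\cite{BN,BOP}. On its own, this hypothesis gives little control. There are $\omega$-categorical CSPs that are undecidable~\cite{BN}, coNP-complete~\cite{BG}, or complete for any prescribed level of the polynomial hierarchy~\cite{GPR}.

There are two established ways to ask for more. The Bodirsky--Pinsker conjecture predicts a P versus NP-complete dichotomy for first-order reducts of finitely bounded homogeneous structures~\cite{BPP}. Alternatively, one can impose a tameness condition from model theory. The dichotomy is known for $\omega$-categorical monadically stable templates~\cite{Bodor} and for templates preserved by a primitive action of the infinite symmetric group~\cite{BB}. These templates are $\omega$-stable and lie in the scope of the conjecture.

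For stability itself, Bodirsky, Bradley-Williams, Hrushovski, and Spiess~\cite{BBHS} recently obtained a negative result. Using Hrushovski's construction, they build stable $\omega$-categorical graphs $\struct M_\alpha$ whose expansions by the non-edge relation have continuum many different CSPs. Almost all of these are undecidable, and some are decidable but exceed a prescribed time bound. All of their examples are NP-hard, and they leave open what can happen otherwise.

\begin{question}[\cite{BBHS}]\label{q:source}
Can a stable $\omega$-categorical template have an NP-intermediate CSP? Can a first-order reduct of some $\struct M_\alpha$ have one?
\end{question}

We show that the NP-hardness of these examples is forced. Stability does impose an upper bound on complexity, provided the problem is not NP-hard.

\begin{theorem}\label{thm:main}
Let $\struct B$ be a stable $\omega$-categorical structure with a finite relational signature. Then $\CSP(\struct B)$ is in NP or NP-hard.
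\end{theorem}

Behind this lies a structure theorem. Lachlan~\cite{Lachlan74} conjectured that every stable $\omega$-categorical theory is $\omega$-stable, and the construction used in~\cite{BBHS} was invented to refute this~\cite{Hrushovski88}. The conjecture becomes true when we pass to model-complete cores and exclude the standard source of NP-hardness.

\begin{theorem}\label{thm:lachlan}
Let $\struct B$ be a stable $\omega$-categorical structure with a finite relational signature. Then $\struct B$ pp-constructs $\struct K_3$, or its model-complete core is $\omega$-stable.
\end{theorem}

Lachlan showed that a counterexample to his conjecture must interpret a pseudoplane. Our main new step connects this geometric obstruction with polymorphisms. It holds without any tameness assumption.

\begin{theorem}\label{thm:pseudoplane}
Every $\omega$-categorical model-complete core that interprets a pseudoplane, possibly with parameters, pp-constructs $\struct K_3$.
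\end{theorem}

The hardness proof for $\struct M_\alpha$ in~\cite{BBHS} uses the bounded chromatic number of that graph. In \Cref{thm:pseudoplane} the pseudoplane may live in imaginary sorts, and neither its incidence relation nor equality of its points need be primitive positive definable. Our argument is closer to the proofs that certain polymorphism clones are essentially unary, for instance that of Bodirsky and Bodor for Johnson graphs~\cite{BB}.

To pass from \Cref{thm:lachlan} to \Cref{thm:main} we need short certificates in the $\omega$-stable case. These are not immediate. In a vector space over a finite field, $n$ elements can have an algebraic closure of exponential size, and such spaces can carry towers of non-split covers.

\begin{theorem}\label{thm:np}
The CSP of every $\omega$-stable $\omega$-categorical structure with a finite relational signature is in NP.
\end{theorem}

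The proof combines the structure theory of~\cite{CHL,Hrushovski89} with the Graham--Rothschild theorem. The closest earlier work is Ivanov's~\cite{Ivanov} on metrizability of the universal minimal flows of the automorphism groups of these structures. We do not use it, since we need an explicit coding of solutions.

\begin{corollary}\label{cor:consequences}
The following hold for $\omega$-categorical templates.
\begin{enumerate}[(i)]
\item Only countably many CSPs of stable templates are not NP-hard.
\item If the CSP of a stable template is in coNP, then it is in NP.
\item The CSP of every superstable template is in NP.
\end{enumerate}
\end{corollary}

By~\cite{BBHS}, superstability cannot be weakened to stability in~(iii). By the coNP-complete examples of~\cite{BG}, stability cannot be dropped from \Cref{thm:main} unless $\mathrm{NP}=\mathrm{coNP}$.

For the templates in the second part of Question~\ref{q:source} we can say more.

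\begin{theorem}\label{thm:reducts}
Let $\struct B$ be a structure with a finite relational signature that is interpretable in one of the graphs $\struct M_\alpha$ of~\cite{BBHS}. Then $\struct B$ pp-constructs $\struct K_3$, or its model-complete core is interpretable in $(\QQ;<)$. In particular, if $\CSP(\struct B)$ is NP-intermediate, then the Bodirsky--Pinsker conjecture is false.
\end{theorem}

We do not prove a P versus NP-complete dichotomy for $\omega$-stable templates, so we do not settle Question~\ref{q:source} unconditionally. We reduce its first part to the $\omega$-stable case, and answer its second part negatively assuming the Bodirsky--Pinsker conjecture. All the numbered results above are unconditional.

\subsection*{Outline}
\Cref{sec:prelim} fixes terminology and states the results we cite. \Cref{sec:pseudoplane} proves \Cref{thm:pseudoplane,thm:lachlan}. \Cref{sec:codes} codes the elements of an $\omega$-stable template by words and proves \Cref{thm:np,thm:main}; the standard decomposition that it starts from is derived in \Cref{app:tower}. \Cref{sec:reducts} treats structures interpretable in $\struct M_\alpha$.

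\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\struct K_3$ for the triangle. Structures are countable, and finite structures count as $\omega$-categorical. Hardness refers to polynomial-time many-one reductions.

\paragraph*{Cores and polymorphisms.}
An $\omega$-categorical structure is a \emph{model-complete core} if its endomorphisms preserve all first-order formulas. Every $\omega$-categorical structure is homomorphically equivalent to a unique $\omega$-categorical model-complete core, which therefore has the same CSP. In such a core every formula is equivalent to an existential positive one, and every orbit of tuples is primitive positive (pp) definable~\cite{Cores,Book}. The core of a stable structure is stable~\cite{BBM}.

A \emph{polymorphism} of $\struct C$ is a homomorphism $f\colon\struct C^n\to\struct C$. We apply polymorphisms to tuples componentwise. They preserve pp-definable relations, so in a model-complete core they preserve every orbit. For $\pi\colon[n]\to[k]$, the \emph{minor} $f^\pi$ is given by $f^\pi(x_1,\dots,x_k)=f(x_{\pi(1)},\dots,x_{\pi(n)})$.

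We use pp-constructions only through the following theorem of Barto, Opr\v sal, and Pinsker, stated here in the special case we need.

\begin{theorem}[\cite{BOP}]\label{thm:bop}
Let $\struct C$ be an $\omega$-categorical model-complete core and $c$ a finite tuple from $\struct C$. Suppose that to each $n$-ary polymorphism $f$ of $(\struct C,c)$ we can assign $\xi(f)\in[n]$ such that
\begin{enumerate}[(i)]
\item $\xi(f^\pi)=\pi(\xi(f))$ for all $\pi$, and
\item for each $n$, the value $\xi(f)$ depends only on the restriction of $f$ to a fixed finite set.
\end{enumerate}
Then every structure $\struct B$ homomorphically equivalent to $\struct C$ pp-constructs $\struct K_3$.
\end{theorem}

If a template $\struct B$ pp-constructs $\struct K_3$, then $\CSP(\struct B)$ is NP-hard~\cite{BOP}.

\paragraph*{Model-theoretic tameness.}
We follow~\cite{Pillay}. A theory is \emph{stable} if no formula has the order property, and \emph{$\omega$-stable} if there are only countably many types over every countable set. Algebraic closure $\acl$ is taken in the expansion $\struct M^\eq$ by imaginaries. If $\struct M$ is $\omega$-categorical, then types over finite sets are orbits, and the algebraic closure of a finite set meets each definable set in a finite set. Two tuples are \emph{conjugate over $E$} if an automorphism fixing $E$ pointwise maps one to the other.

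A \emph{pseudoplane} consists of nonempty sets $P$ of points and $L$ of lines with an incidence relation. Each point lies on infinitely many lines and each line contains infinitely many points. Two distinct lines have finitely many common points, and dually.

\begin{theorem}[Lachlan~\cite{Lachlan74}; see also {\cite[Chapters~2 and~4]{Pillay}}]\label{thm:lachlan74}
A stable $\omega$-categorical structure that is not $\omega$-stable interprets a pseudoplane with parameters. A superstable $\omega$-categorical structure is $\omega$-stable.
\end{theorem}

We also use Neumann's lemma: if a group acts on a set, $A$ and $A'$ are finite subsets, and all elements of $A$ have infinite orbits, then some translate of $A'$ is disjoint from $A$.

\paragraph*{Rigid surjections.}
A surjection $g\colon[n]\to[m]$ is \emph{rigid} if $\min g^{-1}(1)<\dots<\min g^{-1}(m)$. Rigid surjections are closed under composition. The next statement follows by applying the Graham--Rothschild theorem once for each $j$.

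\begin{theorem}[\cite{GR}]\label{thm:gr}
For all $m$ and $c$ there is $n$ with the following property. For every $c$-colouring of the rigid surjections $[n]\to[j]$, for all $j\le m$, there is a rigid $h\colon[n]\to[m]$ such that, for rigid $g\colon[m]\to[j]$, the colour of $g\circ h$ depends only on $j$.
\end{theorem}

\section{Pseudoplanes force hardness}\label{sec:pseudoplane}

Let $\struct C$ be an $\omega$-categorical model-complete core that interprets a pseudoplane $(P,L)$. Naming finitely many parameters gives a model-complete core again, and \Cref{thm:bop} allows for constants. So we may assume that the interpretation uses no parameters. By $\omega$-categoricity there is $m\ge2$ such that two distinct lines have fewer than $m$ common points.

Polymorphisms need not act on $P$ or $L$. We therefore work with tuples from $\struct C$, and write $[x]$ for the point or line represented by a tuple $x$. The only relations we ask polymorphisms to preserve are three orbits.

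\subsection{Three orbits}

\begin{lemma}[A generic incident pair]\label[lemma]{lem:flag}
There are tuples $u$ and $w$ such that $[u]$ is a point on the line $[w]$, $[u]\notin\acl(w)$, and $[w]\notin\acl(u)$.
\end{lemma}

\begin{proof}
The sets $\acl(z)\cap(P\cup L)$, for $z\in P\cup L$, have bounded size. Choose $z$ for which the size is maximal. Infinitely many elements are incident with $z$, so one of them, say $z'$, is not in $\acl(z)$. By maximality, $z\notin\acl(z')$. Let $a$ be the point and $b$ the line among $z,z'$.

Take any tuple $w_0$ representing $b$. The point $a$ has infinitely many conjugates over $b$, so one of them lies outside $\acl(w_0)$. Hence $a\notin\acl(w)$ for a conjugate $w$ of $w_0$ over $b$. In the same way we find a representative $u$ of $a$ with $b\notin\acl(u)$.
\end{proof}

Fix such $u$ and $w$. Let $O$ be the orbit of $(u,w)$, and put $S=\{x:(x,w)\in O\}$. This is the set of conjugates of $u$ over $w$. Whenever $(x,y)\in O$, the point $[x]$ lies on the line $[y]$.

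The tuples in $S$ represent infinitely many points. By Ramsey's theorem there are $u_1,u_2,\ldots\in S$ representing distinct points such that all pairs $(u_s,u_t)$ with $s<t$ lie in one orbit $O_P$.

Likewise, there are conjugates $w_1,w_2,w_3$ of $w$ over $u$ that represent distinct lines, such that $(w_1,w_2)$ and $(w_2,w_3)$ lie in one orbit $O_L$. After applying an automorphism fixing $u$, we have $w_2=w$. For $x\in S$, apply an automorphism that fixes $w$ and maps $u$ to $x$. The images $x^-$ and $x^+$ of $w_1$ and $w_3$ satisfy
\begin{equation}\label{eq:pm}
 (x,x^-),\ (x,x^+)\in O
 \qquad\text{and}\qquad
 (x^-,w),\ (w,x^+)\in O_L .
\end{equation}
Every pair in $O_P$ represents two distinct points, and every pair in $O_L$ represents two distinct lines.

\subsection{The controlling coordinate}

Let $f$ be an $n$-ary polymorphism of $(\struct C,w)$. It preserves $O$, $O_P$, and $O_L$, and it maps $S^n$ into $S$. Define $F\colon S^n\to P$ by $F(x)=[f(x)]$. All values of $F$ lie on the line $[w]$.

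We say that $U\subseteq[n]$ \emph{controls} $f$ if, for every $x\in S^U$, the map $F$ takes fewer than $m$ values on the elements of $S^n$ that extend $x$. A superset of a controlling set is controlling.

\begin{lemma}[One side controls]\label[lemma]{lem:side}
For every $U\subseteq[n]$, one of $U$ and $[n]\setminus U$ controls $f$.
\end{lemma}

\begin{proof}
Suppose not, and let $(x_i)_{i\in U}$ and $(x_i)_{i\notin U}$ witness the two failures. Put
\[
 (y_i,y_i')=
 \begin{cases}
 (x_i^-,\,w)&\text{if }i\in U,\\
 (w,\,x_i^+)&\text{if }i\notin U.
 \end{cases}
\]
If $z\in S^n$ extends $(x_i)_{i\in U}$, then $(z_i,y_i)\in O$ for every $i$. Hence $(f(z),f(y))\in O$, so $F(z)$ lies on the line $[f(y)]$. There are at least $m$ such points $F(z)$, and they also lie on $[w]$. Therefore $[f(y)]=[w]$. The extensions of $(x_i)_{i\notin U}$ show in the same way that $[f(y')]=[w]$.

By~\eqref{eq:pm}, however, $(y_i,y_i')\in O_L$ for every $i$. Thus $(f(y),f(y'))\in O_L$, and the lines $[f(y)]$ and $[f(y')]$ are distinct. This is a contradiction.
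\end{proof}

Put $N=mn$ and $\Gamma=\{u_1,\dots,u_N\}^n$, ordering the $u_s$ by their indices. An \emph{$i$-row} of $\Gamma$ is a subset obtained by fixing all coordinates except the $i$-th.

\begin{lemma}[A row with many values]\label[lemma]{lem:row}
For some $i\in[n]$, the map $F$ takes at least $m$ values on some $i$-row of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not. Put $\Gamma_0=\Gamma$. Obtain $\Gamma_i$ from $\Gamma_{i-1}$ by deleting, in each $i$-row and for each value of $F$, the least remaining element with that value, if there is one. Each step deletes fewer than $mN^{n-1}$ elements, so $\Gamma_n\neq\varnothing$.

Choose $z^n\in\Gamma_n$. Given $z^i\in\Gamma_i$, there is a smaller $z^{i-1}\in\Gamma_{i-1}$ in the same $i$-row with $F(z^{i-1})=F(z^i)$. Then $z^0$ is smaller than $z^n$ in every coordinate, so $(z^0_j,z^n_j)\in O_P$ for all $j$. Since $f$ preserves $O_P$, we get $F(z^0)\neq F(z^n)$, a contradiction.
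\end{proof}

\begin{proof}[Proof of \Cref{thm:pseudoplane}]
Take $i$ as in \Cref{lem:row}. Then $[n]\setminus\{i\}$ does not control $f$, so $\{i\}$ does, by \Cref{lem:side}. For $j\neq i$ we have $\{j\}\subseteq[n]\setminus\{i\}$, so $\{j\}$ does not control $f$. Thus exactly one singleton controls $f$. Call it $\{\xi(f)\}$.

This argument shows that every $i$ as in \Cref{lem:row} equals $\xi(f)$. Hence $\xi(f)$ depends only on the restriction of $f$ to the finitely many entries of $\Gamma$. Finally, fixing the argument $\pi(\xi(f))$ of $f^\pi$ fixes the argument $\xi(f)$ of $f$. So $\{\pi(\xi(f))\}$ controls $f^\pi$, and $\xi(f^\pi)=\pi(\xi(f))$. Now apply \Cref{thm:bop}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:lachlan}]
The model-complete core $\struct C$ of $\struct B$ is stable. If it is not $\omega$-stable, then it interprets a pseudoplane by \Cref{thm:lachlan74}. The preceding proof then shows that $\struct B$ pp-constructs $\struct K_3$.
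\end{proof}

\section{Certificates for \texorpdfstring{$\omega$}{omega}-stable templates}\label{sec:codes}

We represent elements by words, so that the truth of a constraint depends only on the distinct columns of its arguments and the order in which they first occur. Most positions of a solution can then be deleted.

\subsection{Towers and codes}

Let $\struct N$ be an $\omega$-categorical structure with finitely many sorts. A \emph{tower} in $\struct N$ is a chain $X_0\subseteq\dots\subseteq X_r$ of $\varnothing$-definable sets in $\struct N^\eq$ with the following properties.
\begin{description}
\item[(T1)] $X_0$ is a disjoint union of infinite $\varnothing$-definable sets $G_1,\dots,G_p$. Each $G_i$ is a plain set, in which $\spn(T)$ means $T$, or a vector space over a finite field with $\varnothing$-definable operations. We have $\acl(\varnothing)\cap G_i=\spn(\varnothing)$. For all finite $E\subseteq\struct N^\eq$ and $T\subseteq X_0$, the elements of $G_i\setminus\acl(E)$ are conjugate over $E$, and
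\[
 \acl(E\cup T)\cap G_i=\spn\bigl((\acl(E)\cup T)\cap G_i\bigr).
\]
\item[(T2)] Each $X_{j+1}$ has the form $X_j\cup Y$, in one of two ways. In an \emph{algebraic step}, $Y\subseteq\acl(X_j)$. In an \emph{affine step}, there are a $\varnothing$-definable surjection $Y\to Z\subseteq X_j^k$ and a $\varnothing$-definable free action on $Y$ of one of the vector spaces $G_i$, whose orbits are the fibres.
\end{description}

The following is a form of the known decomposition into covers~\cite{CHL,Hrushovski89,Ziegler}. We derive it in \Cref{app:tower}.

\begin{proposition}\label[proposition]{prop:tower}
Let $\struct B$ be infinite, $\omega$-stable, and $\omega$-categorical. There is an $\omega$-categorical structure $\struct N$ with a tower such that the domain and the relations of $\struct B$ are $\varnothing$-definable in $\struct N$, and the domain is contained in $X_r$.
\end{proposition}

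Fix $\struct N$ and a tower. Let $K_i$ be the field of $G_i$, and put $K_i=\mathbb F_2$ if $G_i$ is a plain set. A word of length $m$ is a map $w\colon[m]\to\Sigma$, so for $g\colon[n]\to[m]$ the word $w\circ g$ has length $n$.

\begin{definition}
A \emph{code} for $X_j$ consists of a finite alphabet $\Sigma$, containing disjoint copies of $K_1,\dots,K_p$, and partial maps $\rho_n$ from $\Sigma^n$ to $X_j$, for $n\geq1$, such that the following hold.
\begin{description}
\item[(C1)] Let $g\colon[n]\to[m]$ be rigid. Then $w\in\dom\rho_m$ if and only if $w\circ g\in\dom\rho_n$. Some automorphism maps $\rho_m(w)$ to $\rho_n(w\circ g)$ for all $w\in\dom\rho_m$; we say that it \emph{realises} $g$.
\item[(C2)] The map $\rho_n$ restricts to a bijection from $K_i^n$ onto $\acl(\im\rho_n)\cap G_i$, which is linear if $G_i$ is a vector space.
\item[(C3)] Every finite subset of $X_j$ is conjugate to a subset of some $\im\rho_n$.
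\end{description}
\end{definition}

The second part of (C1) can be enforced by the usual passage to canonical functions~\cite{BPT}.

\begin{lemma}[Canonisation]\label[lemma]{lem:canon}
Suppose that partial maps $\rho_n$ from $\Sigma^n$ to $X_j$ satisfy the condition on domains in \textup{(C1)}. Then there are maps $\rho'_m$ satisfying \textup{(C1)}, each of the form $w\mapsto\rho_n(w\circ h)$ for some $n$ and some rigid $h\colon[n]\to[m]$.
\end{lemma}

\begin{proof}
Colour a rigid $g\colon[n]\to[i]$ by the type of the tuple $(\rho_n(w\circ g))_{w\in\dom\rho_i}$. For each $i$ there are finitely many colours. For each $l$, \Cref{thm:gr} gives $n_l$ and a rigid $h_l\colon[n_l]\to[l]$ such that, for every $i\le l$, all $g\circ h_l$ with rigid $g\colon[l]\to[i]$ have the same colour $c_i(l)$.

By a diagonal argument there are colours $c_1,c_2,\ldots$ such that, for every $m$, some $l\ge m$ satisfies $c_i(l)=c_i$ for all $i\le m$. Choose such an $l$ and a rigid $g\colon[l]\to[m]$, and put $\rho'_m(w)=\rho_{n_l}(w\circ g\circ h_l)$. For every rigid $g'\colon[m]\to[i]$, the tuples $(\rho'_m(w\circ g'))_w$ and $(\rho'_i(w))_w$ both have type $c_i$.
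\end{proof}

\subsection{Origins in affine fibres}

Suppose that $X_j$ has a code and that $X_{j+1}=X_j\cup Y$ is an affine step, with base $Z\subseteq X_j^k$ and vector space $V$ over $K$. We want to choose an origin in each coded fibre and to code the other elements by their differences from it. The origins must not make any uncoded vector algebraic, even after restriction along a rigid surjection.

For fibres $A_1,\dots,A_t$, not necessarily distinct, their \emph{linear hull} is the $K$-vector space of formal sums $v+\sum_i\lambda_ix_i$, with $v\in V$, $\lambda_i\in K$, and $x_i\in A_i$. Here translating $x_i$ by $v'\in V$ is identified with adding $\lambda_iv'$ to $v$. Any choice of the $x_i$ identifies the hull with $V\oplus K^t$. The hull is definable in $\struct N^\eq$ over the base points of the fibres.

\begin{lemma}[Closure of points in fibres]\label[lemma]{lem:fibre-closure}
Let $E$ be a finite set containing the base points of $A_1,\dots,A_t$. Let $x_i\in A_i$ and $z\in X_0\cap\acl(E,x_1,\dots,x_t)$. If $z\notin V$, then $z\in\acl(E)$. If $z\in V$, then $z+\sum_i\lambda_ix_i\in\acl(E)$ for some $\lambda\in K^t$.
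\end{lemma}

\begin{proof}
Let $Q=\{z\}$ if $z\notin V$, and $Q=\{z+\sum_i\lambda_ix_i:\lambda\in K^t\}$ otherwise. Suppose that $Q\cap\acl(E)=\varnothing$. By Neumann's lemma for the stabiliser of $E$, there is a tuple $y$ with $y_i\in A_i$ such that $Q\cap\acl(E,y)=\varnothing$. The element $z$ is algebraic over $E$, $y$, and the vectors $x_i-y_i$.

If $z\notin V$, then (T1) gives $z\in\acl(E,y)$, a contradiction. If $z\in V$, then (T1) gives $z=z_0+\sum_i\mu_i(x_i-y_i)$ with $z_0\in\acl(E,y)$. Then $z-\sum_i\mu_ix_i=z_0-\sum_i\mu_iy_i$ belongs to $Q\cap\acl(E,y)$, again a contradiction.
\end{proof}

Let $S_n$ be the set of $k$-tuples $s$ of words in $\dom\rho_n$ with $\rho_n(s)\in Z$, and let $A_s$ be the fibre over $\rho_n(s)$. For a rigid $h\colon[n]\to[m]$, put $E_h=\{\rho_n(w\circ h):w\in\dom\rho_m\}$.

\begin{lemma}[Choice of origins]\label[lemma]{lem:origins}
For every $n$ there are $o_s\in A_s$, for $s\in S_n$, such that for all rigid $h\colon[n]\to[m]$ and all $i$,
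\[
 \acl\bigl(E_h\cup\{o_{s\circ h}:s\in S_m\}\bigr)\cap G_i=\{\rho_n(v\circ h):v\in K_i^m\}.
\]
\end{lemma}

\begin{proof}
Let $H_m$ be the linear hull of $(A_s)_{s\in S_m}$ and put $L_m=H_m\cap\acl(\im\rho_m)$. This is a finite subspace, and $L_m\cap V=\rho_m(K^m)$ by (C2). An automorphism realising a rigid $g\colon[l]\to[m]$ maps $A_s$ to $A_{s\circ g}$, and so induces a linear embedding $H_m\to H_l$. The image of $L_m$ lies in $L_l$. It consists of those elements of the hull of $(A_{s\circ g})_{s\in S_m}$ that are algebraic over $E_g$.

\emph{Step 1: coherent embeddings.} For all rigid $g\colon[l]\to[m]$ with $l\le n+1$, we choose maps $\theta_g\colon L_m\to L_l$, each induced by an automorphism realising $g$, such that
\begin{equation}\label{eq:coherent}
 \theta_{g\circ g'}=\theta_{g'}\circ\theta_g .
\end{equation}
Take $N$ large. For each rigid $f\colon[N]\to[l]$ with $l\le n+1$, fix an automorphism $\beta_f$ realising $f$. For rigid $g\colon[l]\to[m]$, the automorphism $\beta_f^{-1}\beta_{g\circ f}$ realises $g$, and so induces a map $L_m\to L_l$. Colour $f$ by the list of these maps, indexed by $g$. The number of colours does not depend on $N$.

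By \Cref{thm:gr} there is a rigid $f_0\colon[N]\to[n+1]$ such that the colour of $f=f'\circ f_0$ depends only on the range of the rigid map $f'$. Let $\theta_g$ be the map induced by $\beta_f^{-1}\beta_{g\circ f}$ for any such $f$ with range $[l]$. Then \eqref{eq:coherent} follows from
\[
 \beta_f^{-1}\beta_{g\circ g'\circ f}=(\beta_f^{-1}\beta_{g'\circ f})(\beta_{g'\circ f}^{-1}\beta_{g\circ g'\circ f}).
\]

\emph{Step 2: a retraction onto $V$.} Choose a linear map $\varphi\colon L_{n+1}\to K$ with $\varphi(\rho_{n+1}(v))=v_{n+1}$ for all $v\in K^{n+1}$. For $t\in[n]$, let $g_t\colon[n+1]\to[n]$ be the identity on $[n]$ and map $n+1$ to $t$. Define a linear map $R\colon L_n\to V$ by
\[
 R(\ell)=\rho_n\bigl(\varphi(\theta_{g_1}\ell),\dots,\varphi(\theta_{g_n}\ell)\bigr).
\]
Since $\theta_{g_t}\rho_n(v)=\rho_{n+1}(v\circ g_t)$, the map $R$ is the identity on $L_n\cap V$. It therefore extends to a linear map $R\colon H_n\to V$ that is the identity on $V$. Let $o_s$ be the unique element of $A_s$ with $R(o_s)=0$.

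For rigid $h\colon[n]\to[m]$ and $\ell\in L_m$, we have $\theta_{g_t}\theta_h\ell=\theta_{h\circ g_t}\ell$ by~\eqref{eq:coherent}. The map $h\circ g_t$ depends on $t$ only through $h(t)$. Hence
\begin{equation}\label{eq:measurable}
 R(\theta_hL_m)\subseteq\{\rho_n(v\circ h):v\in K^m\}.
\end{equation}

\emph{Step 3: the closure.} Let $z\in G_i$ be algebraic over $E_h$ and the $o_{s\circ h}$. We apply \Cref{lem:fibre-closure}. If $G_i\neq V$, then $z\in\acl(E_h)$, and (C1) and (C2) show that $z$ has the required form. If $G_i=V$, then some $\ell=z+\sum_s\lambda_so_{s\circ h}$ is algebraic over $E_h$, and so lies in $\theta_hL_m$. Then $z=R(\ell)$ has the required form by~\eqref{eq:measurable}. The reverse inclusion is clear.
\end{proof}

\subsection{Short solutions}

\begin{proposition}\label[proposition]{prop:code}
Every level $X_j$ of a tower has a code.
\end{proposition}

\begin{proof}
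For $X_0$, choose any injections $K_i^n\to G_i$, linear on the vector spaces. Conditions (C1)--(C3) follow from (T1). Now suppose that $X_j$ has a code over $\Sigma$ and that $X_{j+1}=X_j\cup Y$.

\emph{Algebraic step.} By $\omega$-categoricity there are $k$ and $d$ such that the sets $\acl(b)\cap Y$, for $b\in X_j^k$, cover $Y$ and have at most $d$ elements each. Add the new letters $\Sigma^k\times[d]$. For each $k$-tuple $s$ of words in $\dom\rho_n$ with $\acl(\rho_n(s))\cap Y\neq\varnothing$, list this set in $d$ entries, allowing repetitions. Let $\rho_n(s,t)$ be the $t$-th entry, where $t$ is read as a constant word.

Now apply \Cref{lem:canon}. On the old words, each resulting map is conjugate to the old $\rho_m$, and the lists remain exhaustive. This gives (C3). Condition (C2) holds because the new values are algebraic over the old ones.

\emph{Affine step.} Add the new letters $\Sigma^k\times K$. For $s\in S_n$ and $v\in K^n$ put $\rho_n(s,v)=o_s+\rho_n(v)$, with the origins from \Cref{lem:origins}. Apply \Cref{lem:canon} and call the resulting maps $\rho_n$ again. They have the same form, they are conjugate to the old maps on the old words, and they satisfy (C1). They satisfy (C2) by \Cref{lem:origins}.

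For (C3), take a finite subset of $X_{j+1}$. After conjugating, its elements in $X_j$ and the base points of its other elements are values of $\rho_m$ on old words, for some $m$. Those other elements have the form $o_s+v$ with $s\in S_m$ and $v\in V$. Choose $v_1,\dots,v_t$ linearly independent over $\rho_m(K^m)$ that span all these vectors $v$ over $\rho_m(K^m)$.

Apply an automorphism realising a rigid $g\colon[m+t]\to[m]$, and let $E$ be the image of $\im\rho_m$. By (C2), $\acl(E)\cap V$ has codimension $t$ in $\rho_{m+t}(K^{m+t})$. By (T1), an automorphism fixing $E$ moves the images of $v_1,\dots,v_t$ into $\rho_{m+t}(K^{m+t})$. Our finite set is now contained in $\im\rho_{m+t}$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:np}]
We may assume that the template $\struct B$ is infinite. Take a tower from \Cref{prop:tower} and a code for $X_r$. Add to the instance, for each variable, a unary constraint saying that its value lies in $\struct B$. Let $k$ bound the arities and let $c$ be the number of constraints. By (C3), the instance is satisfiable if and only if, for some $n$, we can assign words in $\dom\rho_n$ to the variables whose images under $\rho_n$ satisfy all constraints.

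Write a tuple of at most $k$ words as the rows of a matrix. Its \emph{reduction} is obtained by keeping only the first occurrence of each column, and has length at most $|\Sigma|^k$. The tuple is the composition of its reduction with a rigid surjection. By (C1), the reduction determines whether the words are in the domain of the code and whether their images satisfy a given constraint. So constraints can be checked using a fixed finite table.

In a solution, keep only those positions that are a first occurrence of a column for some constraint. This changes none of the reductions. Hence a satisfiable instance has a solution by words of length at most $c|\Sigma|^k$, which can be guessed and verified in polynomial time.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main} and \Cref{cor:consequences}]
If $\CSP(\struct B)$ is not NP-hard, then the core of $\struct B$ is $\omega$-stable by \Cref{thm:lachlan}. It has the same CSP, which is in NP by \Cref{thm:np}.

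Part~(i) of the corollary follows because NP is countable. For~(ii), a problem that is NP-hard and in coNP forces $\mathrm{NP}=\mathrm{coNP}$, so both cases of \Cref{thm:main} give membership in NP. Part~(iii) follows from \Cref{thm:lachlan74,thm:np}.
\end{proof}

\section{Reducts of the Hrushovski graphs}\label{sec:reducts}

Fix one of the graphs $\struct M_\alpha$, with vertex set $M$. For finite $A\subseteq M$, put $\delta(A)=\alpha|A|-e(A)$, where $e(A)$ is the number of edges inside $A$. We use the following facts from~\cite[Section~3 and Appendix~C]{BBHS}.
\begin{itemize}
\item The graph is stable and $\omega$-categorical, and $\delta(A)\geq0$ for all finite $A$.
\item Among the finite supersets of a finite set $S$, the function $\delta$ has a unique minimiser $\cl(S)$. Its size is bounded in terms of $|S|$.
\item Every isomorphism between two sets of the form $\cl(S)$ extends to an automorphism.
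\end{itemize}

We first show that types are determined by equalities between suitable labels. The use of orientations to simplify Hrushovski constructions goes back to Evans~\cite{Evans}. The \emph{equality pattern} of a tuple records which of its entries are equal.

\begin{lemma}[Equality labels]\label[lemma]{lem:labels}
For every $k$ there are $D$ and a map $\tau\colon M\to M^D$ such that the type of $(v_1,\dots,v_k)$ is determined by the equality pattern of $(\tau(v_1),\dots,\tau(v_k))$.
\end{lemma}

\begin{proof}
Let $b$ bound $|\cl(S)|$ for $|S|\le k$. Let $\varepsilon$ be the least positive difference between values of $\delta$ on sets of size at most $b$.

Since $e(A)\le\alpha|A|$ for all finite $A$, the max-flow min-cut theorem and compactness give weights $\omega(x,y)\ge0$ on ordered edges such that $\omega(x,y)+\omega(y,x)=1$ and $\sum_y\omega(x,y)\le\alpha$ for every $x$. Call $(x,y)$ an \emph{arc} if $\omega(x,y)\ge\min\{1/2,\varepsilon/b^2\}$. Every edge is an arc in some direction, and the out-degrees are bounded.

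Let $|S|\le k$ and $S\subseteq T\subsetneq\cl(S)$. Then $\delta(T)-\delta(\cl(S))\ge\varepsilon$. So $\cl(S)$ has at least $\alpha|\cl(S)\setminus T|+\varepsilon$ edges that are not inside $T$. The total weight leaving vertices of $\cl(S)\setminus T$ is at most $\alpha|\cl(S)\setminus T|$. Hence the weight from $T$ into $\cl(S)\setminus T$ is at least $\varepsilon$, and there is an arc from $T$ into $\cl(S)\setminus T$. It follows that $\cl(S)$ lies in the set $S^*$ of vertices reachable from $S$ by at most $b$ arcs.

Choose finitely many functions $f_i\colon M\to M$ such that the values $f_i(x)$ other than $x$ are exactly the out-neighbours of $x$. Let $\tau(v)$ list the values at $v$ of all compositions of at most $b+1$ of these functions, including the empty one. For $S=\{v_1,\dots,v_k\}$, the equality pattern of the labels determines the graph on $S^*$ together with the positions of the $v_i$. It therefore determines the graph on $\cl(S)$, which is the unique minimiser of $\delta$ between $S$ and $S^*$, and hence the type.
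\end{proof}

\begin{proposition}[No infinite groups]\label[proposition]{prop:nogroup}
If $\struct B$ is interpretable in $\struct M_\alpha$, then its model-complete core $\struct C$ interprets no infinite group, even with parameters.
\end{proposition}

\begin{proof}
Suppose that it interprets an infinite group $G$. Choose a tuple representing each $g\in G$, and append the parameters to it. The relation $gh=l$ is defined on these tuples by a formula, which we may take to be existential positive.

A homomorphism $\struct C\to\struct B$ preserves this formula. It also reflects it, because its composition with a homomorphism $\struct B\to\struct C$ preserves all formulas. This transfer is the trace definability of cores from~\cite{BBM}. Representing elements of $\struct B$ by tuples from $M$ and applying \Cref{lem:labels}, we obtain $D$ and tuples $t_g\in M^D$ such that the truth of $gh=l$ depends only on the equality pattern of $(t_g,t_h,t_l)$.

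The group $G$ is $\omega$-categorical, hence locally finite, so it has arbitrarily large finite subgroups $W$. Call a vertex \emph{heavy} if it occurs in $t_g$ for more than $|W|/(10D)$ elements $g\in W$, and \emph{light} otherwise. There are at most $10D^2$ heavy vertices. Colour $g\in W$ by the equality pattern of $t_g$ together with the positions and values of its heavy entries. The number of colours is at most some $\kappa$ depending only on $D$. Take $|W|>2\kappa$.

Choose $g,h\in W$ independently and uniformly, put $l=gh$, and choose $l'$ uniformly from the colour class of $l$. Each of the five pairs
\[
 (g,h),\quad (g,l),\quad (h,l),\quad (g,l'),\quad (h,l')
\]
is uniformly distributed on $W^2$. For each pair, the two labels share a light vertex with probability at most $1/10$. Moreover, $l'=l$ has probability at most $\kappa/|W|<1/2$.

So for some outcome, $l'\neq l$ and none of the five pairs shares a light vertex. As $l$ and $l'$ have the same colour, $(t_g,t_h,t_l)$ and $(t_g,t_h,t_{l'})$ then have the same equality pattern. This gives $gh=l'$, a contradiction.
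\end{proof}

\begin{proof}[Proof of \Cref{thm:reducts}]
The structure $\struct B$ is stable and $\omega$-categorical. If it does not pp-construct $\struct K_3$, then its core $\struct C$ is $\omega$-stable by \Cref{thm:lachlan}. By \Cref{prop:nogroup} and fact~(S3) of \Cref{app:tower}, all strictly minimal sets in $\struct C^\eq$ are disintegrated.

Lachlan~\cite{Lachlan87} proved that an $\omega$-stable $\omega$-categorical structure with this property is interpretable in $(\QQ;<)$. Every structure interpretable in $(\QQ;<)$ is a reduct of a finitely bounded homogeneous structure~\cite[Section~2]{BBM}. So $\CSP(\struct B)=\CSP(\struct C)$ is in the scope of the Bodirsky--Pinsker conjecture.
\end{proof}

\section{Conclusion}

A stable $\omega$-categorical template whose CSP is not NP-hard has an $\omega$-stable core, and its CSP is in NP. The undecidable and arbitrarily hard stable CSPs of~\cite{BBHS} therefore have no counterparts among problems that are not NP-hard. The pseudoplane that allows a stable core to escape $\omega$-stability also forces its CSP to be NP-hard.

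By \Cref{thm:lachlan}, the statement that every stable $\omega$-categorical CSP is in P or NP-hard is equivalent to its restriction to $\omega$-stable templates. For structures interpretable in $\struct M_\alpha$, that statement follows from the Bodirsky--Pinsker conjecture. In general one must also handle covers of vector spaces over finite fields.

\begin{question}
Let $\struct B$ be an $\omega$-stable $\omega$-categorical template that does not pp-construct $\struct K_3$. Is $\CSP(\struct B)$ in P?
\end{question}

\begin{thebibliography}{99}

\bibitem{BOP} L.~Barto, J.~Opr\v sal, and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223:363--398, 2018.

\bibitem{Cores} M.~Bodirsky. Cores of countably categorical structures. \emph{Log. Methods Comput. Sci.} 3(1), 2007.

\bibitem{Book} M.~Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.

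\bibitem{BB} M.~Bodirsky and B.~Bodor. Structures preserved by primitive actions of $S_\omega$. arXiv:2501.03789.

\bibitem{BBM} M.~Bodirsky, B.~Bodor, and P.~Marimon. Taking model-complete cores. arXiv:2512.21278.

\bibitem{BBHS} M.~Bodirsky, D.~Bradley-Williams, E.~Hrushovski, and C.~Spiess. A non-dichotomy for CSPs of stable $\omega$-categorical structures. arXiv:2610.19940.

\bibitem{BG} M.~Bodirsky and M.~Grohe. Non-dichotomies in constraint satisfaction complexity. In \emph{Proc. ICALP}, 2008.

\bibitem{BN} M.~Bodirsky and J.~Ne\v set\v ril. Constraint satisfaction with countable homogeneous templates. \emph{J. Logic Comput.} 16:359--373, 2006.

\bibitem{BPP} M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz. Projective clone homomorphisms. \emph{J. Symb. Log.} 86:148--161, 2021.

\bibitem{BPT} M.~Bodirsky, M.~Pinsker, and T.~Tsankov. Decidability of definability. \emph{J. Symb. Log.} 78:1036--1054, 2013.

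\bibitem{Bodor} B.~Bodor. \emph{CSP dichotomy for $\omega$-categorical monadically stable structures}. PhD thesis, TU Dresden, 2022.

\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proc. FOCS}, 2017.

\bibitem{CHL} G.~Cherlin, L.~Harrington, and A.~H. Lachlan. $\aleph_0$-categorical, $\aleph_0$-stable structures. \emph{Ann. Pure Appl. Logic} 28:103--135, 1985.

\bibitem{Evans} D.~M. Evans. Trivial stable structures with non-trivial reducts. \emph{J. London Math. Soc.} 72:351--363, 2005.

\bibitem{GR} R.~L. Graham and B.~L. Rothschild. Ramsey's theorem for $n$-parameter sets. \emph{Trans. Amer. Math. Soc.} 159:257--292, 1971.

\bibitem{GPR} S.~Guzm\'an-Pro and J.~Rydval. The polynomial hierarchy and $\omega$-categorical CSPs. arXiv:2604.24539.

\bibitem{Hrushovski88} E.~Hrushovski. A stable $\aleph_0$-categorical pseudoplane. Unpublished notes, 1988.

\bibitem{Hrushovski89} E.~Hrushovski. Totally categorical structures. \emph{Trans. Amer. Math. Soc.} 313:131--159, 1989.

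\bibitem{Ivanov} A.~Ivanov. Topological dynamics of automorphism groups of countably categorical structures. arXiv:1412.6657.

\bibitem{Lachlan74} A.~H. Lachlan. Two conjectures regarding the stability of $\omega$-categorical theories. \emph{Fund. Math.} 81:133--145, 1974.

\bibitem{Lachlan87} A.~H. Lachlan. Structures coordinatized by indiscernible sets. \emph{Ann. Pure Appl. Logic} 34:245--273, 1987.

\bibitem{Pillay} A.~Pillay. \emph{Geometric Stability Theory}. Oxford University Press, 1996.

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67(5), 2020.

\bibitem{Ziegler} M.~Ziegler. Notes on totally categorical theories. Manuscript, 1991.

\end{thebibliography}

\appendix

\section{Construction of the tower}\label{app:tower}

No novelty is claimed for this appendix. A strongly minimal set is \emph{strictly minimal} if, over its parameters, it has no algebraic elements and no two distinct interalgebraic elements. We use the following facts about an $\omega$-stable $\omega$-categorical structure. For (S1)--(S3), see~\cite{CHL} and~\cite[Chapters~2, 4, and~5]{Pillay}.
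\begin{description}
\item[(S1)] Morley rank is finite and additive. If $a\notin\acl(b)$, then some $c\in\acl(a,b)$ belongs to a strictly minimal set defined over a finite tuple from $\acl(b)$.
\item[(S2)] The geometry of a strictly minimal set is disintegrated, projective over a finite field, or affine over a finite field. Two non-orthogonal strictly minimal sets of the first two kinds, over the same parameters, are in definable bijection over those parameters.
\item[(S3)] Every strongly minimal set that is not disintegrated is non-orthogonal to a definable vector space over a finite field in which algebraic closure, over suitable parameters, is linear span. Two non-orthogonal strongly minimal groups are isogenous over the algebraic closure of their parameters.
\item[(S4)] The structure has an $\omega$-stable $\omega$-categorical expansion with finitely many models of cardinality $\aleph_1$~\cite{Hrushovski89}. Such an expansion has only finitely many non-orthogonality classes of strongly minimal sets.
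\end{description}

\begin{proof}[Proof of \Cref{prop:tower}]
Expand $\struct B$ as in (S4). Represent each non-orthogonality class by a disintegrated strictly minimal set or by a vector space as in (S3), and name the parameters. Then remove the algebraic elements from the former and factor them out of the latter. Call the resulting structure $\struct M$ and the resulting sets $G_1,\dots,G_p$. These are strongly minimal, pairwise orthogonal, and stably embedded, and their induced structure is that of a plain set or a plain vector space. This gives (T1).

Suppose that $X_j$ has been constructed and that some element $a$ of $\struct B$ is not in $\acl(X_j)$. Choose a finite tuple $b$ from $X_j$ such that $a$ is independent from $X_j$ over $b$. By (S1), there are a finite tuple $b'$ with $b\subseteq b'\subseteq\acl(b)$, a strictly minimal set $A$ over $b'$, and $c\in A\cap\acl(a,b)$. By independence, $c\notin\acl(X_j)$.

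The set $A$ is non-orthogonal to some $G_i$. If it were disintegrated or projective, (S2) would give $A\subseteq\acl(b',G_i)\subseteq\acl(X_j)$. So $A$ is affine and $G_i$ is a vector space. The translation group of $A$ has no nonzero element algebraic over $b'$. Hence, by (S3), it is a quotient of $G_i$ by a finite subgroup, definably over $\acl(b')$. After enlarging $b'$ within $\acl(b)$, we obtain a $b'$-definable transitive action of $G_i$ on $A$ with finite stabiliser.

Add the orbit of $b'$ to the chain by an algebraic step, and then add the orbit $Y$ of $(b',c)$. This lowers the rank over the chain of every conjugate of $a$. There are finitely many orbits of elements, so eventually the domain of $\struct B$ is algebraic over the chain. Add it by a last algebraic step.

It remains to make the actions free. For each of the finitely many sets $Y$, adjoin a new sort $\widetilde Y$ as follows. For each fibre $A$ of $Y$, take a set $\widetilde A$ with a regular action of $G_i$ and an equivariant surjection $\widetilde A\to A$. Name the action and the surjection $\widetilde Y\to Y$, and call the result $\struct N$. Every automorphism of $\struct M$ lifts to $\struct N$, and the surjections are finite-to-one. Hence $\struct N$ is $\omega$-categorical. In the chain, insert $\widetilde Y$ by an affine step just before $Y$. Adding $Y$ then becomes an algebraic step, so (T2) holds.

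Finally, the surjection $\Aut(\struct N)\to\Aut(\struct M)$ is open, by the open mapping theorem for Polish groups. So the stabiliser of a finite $E\subseteq\struct N^\eq$ maps onto an open subgroup, which is the stabiliser of an element $e\in\struct M^\eq$. The orbits on $\struct M^\eq$ over $E$ are then the orbits over $e$. Thus (T1) holds in $\struct N$ as well.
\end{proof}

\end{document}
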